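# A sharp variational principle in the parametric geometry of numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational principle of Das, Fishman, Simmons and Urbański computes dimensions of sets of $m\times n$ matrices, to within any $\epsilon>0$, from the templates lying within some distance $C(\epsilon)$ of their successive minima functions. We determine the optimal relation between $\epsilon$ and $C$. In a suitable norm, the error has exact order $e^{-2C}$ in the lower bound and $e^{-C/(m+n-1)}$ in the upper bound, for all $m,n$ and for both Hausdorff and packing dimension. We also prove a variational principle with no error term for Hausdorff and packing measures with an arbitrary doubling gauge, and determine exactly how much invariance under perturbations it requires.

# Part 1. Introduction

## 1. Readers' guide

The main results are stated in §3. They follow from two estimates on measures of balls, stated in §4. Part 2 contains the deductions, and Part 3 proves the two estimates. After the preliminaries of §9, the lower bound (§10) and the upper bound (§11) can be read independently. Results of [2] are used only for Corollary 3.4.

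## 2. Conventions

**Convention 1.** We fix $m,n\ge1$ and put $d=m+n$ and $\chi=\frac1m+\frac1n$. The space of real $m\times n$ matrices is $\mathcal M$. Euclidean and operator norms are written $|\cdot|$.

**Convention 2.** The positive constants $K,c$, and those implied by $O(\cdot)$ and $\lesssim$, depend only on $m,n$ unless a subscript indicates otherwise. Unnumbered constants may change from line to line.

**Convention 3.** For a nondecreasing $\mathbf f\in\mathbb R^d$ we write $F_q=f_1+\dots+f_q$, and similarly for other letters. The *gap* at $q$ is $f_{q+1}-f_q$, and is infinite for $q=0,d$. An index with positive gap is a *vertex*. If $p<r$ are consecutive vertices, $(p,r]$ is a *block*. The *polygon* of a set of points in the plane is the largest convex function lying below them.

**Convention 4.** Distances between templates are measured in the norm
$$\|\mathbf v\|=\max_{\emptyset\ne I\subsetneq\{1,\dots,d\}}\frac{d-1}{\#I\,(d-\#I)}\Big|\sum_{i\in I}v_i\Big|.$$
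It dominates the max norm. On vectors with sum zero it is at most twice the max norm, and equal to it if $d\le3$.

## 3. Statements of main results

The parametric geometry of numbers, due to Schmidt and Summerer [10] and Roy [9], studies a matrix $A\in\mathcal M$ through the function
$$\mathbf h_A(t)=\big(\ln\lambda_i(g_tu_A\mathbb Z^d)\big)_{i=1}^d,\qquad g_t=\begin{pmatrix}e^{t/m}I_m&\\&e^{-t/n}I_n\end{pmatrix},\quad u_A=\begin{pmatrix}I_m&A\\&I_n\end{pmatrix},$$
where $\lambda_i$ is the $i$th successive minimum. Following [2], a *template* is a continuous piecewise linear map $\mathbf f:[0,\infty)\to\mathbb R^d$ such that:

- $f_1\le\dots\le f_d$;
- $-1/n\le f_i'\le1/m$;
- on any interval on which $q$ is a vertex, $F_q$ is convex and $F_q'=x_q/m-y_q/n$, with integers $0\le x_q\le m$, $0\le y_q\le n$, $x_q+y_q=q$.

Since $\mathbf h_A(0)=O(1)$, we normalize $\mathbf f(0)=\mathbf 0$. The set of templates is $\mathcal T$. The contraction rate of [2, Definition 4.5] is
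$$\delta(\mathbf f,t)=\sum_{\text{blocks }(p,r]}(y_r-y_p)\,x_r .$$
The lower and upper limits of $\frac1T\int_0^T\delta(\mathbf f,t)\,dt$ are denoted $\underline\delta(\mathbf f)$ and $\overline\delta(\mathbf f)$. For a collection $\mathcal S$ of maps $[0,\infty)\to\mathbb R^d$, let $\mathcal D(\mathcal S)=\{A:\mathbf h_A\in\mathcal S\}$. Let $\mathcal N(\mathcal S,C)$ consist of the maps that stay within distance $C$ of some member of $\mathcal S$.

The strongest form of the variational principle, [2, Theorem 4.7], says that for every $\epsilon>0$ there is a $C$ for which the inequalities below hold with error $\epsilon$. It gives no rate. Solan's extension to general flows [12], and recent applications such as [7], concern families closed under all bounded perturbations. To our knowledge, sharp rates were known only for particular families, notably badly approximable matrices (Kurzweil [5], Hensley [4], Simmons [11]) and Dirichlet improvable vectors (Cheung–Chevallier [1], Yang–Zhu [15]).

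### 3.1. Optimal error terms

**Theorem 3.1.** *For all $C\ge K$ the following hold.*

*(i) For every template $\mathbf f$,*
$$\dim_H\mathcal D(\mathcal N(\mathbf f,C))\ge\underline\delta(\mathbf f)-Ke^{-2C}.$$

*(ii) For every collection $\mathcal S$,*
$$\dim_H\mathcal D(\mathcal S)\le\sup_{\mathbf f\in\mathcal N(\mathcal S,C)\cap\mathcal T}\underline\delta(\mathbf f)+Ke^{-C/(d-1)}.$$

*The same inequalities hold with $\dim_P$ and $\overline\delta$.*

Both errors are optimal up to a constant factor, for every $m$ and $n$.

**Theorem 3.2.** *For all $C\ge K$ there exist*

*(i) a template $\mathbf f$ with $\dim_P\mathcal D(\mathcal N(\mathbf f,C))\le\underline\delta(\mathbf f)-ce^{-2C}$;*

*(ii) a nonempty collection $\mathcal S$ with $\dim_H\mathcal D(\mathcal S)\ge\sup_{\mathbf f\in\mathcal N(\mathcal S,C)\cap\mathcal T}\overline\delta(\mathbf f)+ce^{-C/(d-1)}$.*

Thus, in this norm, the best constant in [2, Theorem 4.7] is $C(\epsilon)=(d-1)\ln(1/\epsilon)+O(1)$.

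*Remark.* Theorem 3.1 holds a fortiori in the max norm. The proof of Theorem 3.2 also applies to that norm, with $\max(m,n)$ replacing $d-1$ in (ii). So in the max norm the first error is always optimal, and the second is optimal if $m=1$ or $n=1$.

### 3.2. Hausdorff and packing measures

Section 5.1 of [2] asks for information finer than dimension. A *gauge* is a continuous increasing function $\phi$, defined near $0$, with $\phi(0)=0$ and $\phi(2r)/\phi(r)$ bounded. We say that $\mathcal S$ is *closed under $O(\psi)$-perturbations* if $\mathbf f\in\mathcal S$ and $\sup_t\|\mathbf g(t)-\mathbf f(t)\|/\psi(t)<\infty$ imply $\mathbf g\in\mathcal S$.

**Theorem 3.3.** *Let $\psi\ge1$ be nondecreasing, and suppose that*
$$\int_0^\infty e^{-\kappa\psi(t)}\,dt<\infty\quad\text{for some }\kappa>0.\tag{3.1}$$
*Let $\mathcal S$ be closed under $O(\psi)$-perturbations and let $\phi$ be a gauge. Then $\mathcal H^\phi(\mathcal D(\mathcal S))>0$ if and only if some template $\mathbf f\in\mathcal S$ satisfies*
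$$\liminf_{T\to\infty}\ \phi(e^{-\chi T})\exp\Big(\chi\int_0^T\delta(\mathbf f,t)\,dt\Big)>0.\tag{3.2}$$
*The same holds for the packing measure $\mathcal P^\phi$, with $\limsup$ in place of $\liminf$. If (3.1) fails, both equivalences fail for some such $\mathcal S$ and $\phi$.*

One may take $\psi(t)=\ln(t+e)$. So the theorem covers the very singular matrices and all level sets of the ordinary and uniform exponents. It also separates sets of equal dimension. For $0<\alpha,\beta<1$ put
$$\mathrm{Sing}^\alpha=\{A:\liminf_{t\to\infty}-h_{A,1}(t)/t^\alpha>0\},\qquad \phi_\beta(r)=r^{\delta_{m,n}}e^{|\ln r|^\beta},\qquad \delta_{m,n}=mn-\tfrac{mn}d .$$

**Corollary 3.4.** *Let $(m,n)\ne(1,1),(2,2)$. Then $\mathcal P^{\phi_\beta}(\mathrm{Sing}^\alpha)>0$ if and only if $\beta\ge\alpha$, and $\mathcal H^{\phi_\beta}(\mathrm{Sing}^\alpha)>0$ if and only if $\beta\ge\frac{1+\alpha}2$.*

## 4. The local variational principle

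We change variables to $s=\chi t/\ln2$. We add $t/n$ to every coordinate of $\mathbf h_A$ and of each template, and then divide by $\ln 2$. These variables are used everywhere below except in §§6–7, and $\log$ means $\log_2$.

Write $\mathbf h(\Lambda)=(\log\lambda_i(\Lambda))_i$. Then
$$\mathbf h_A(s)=\mathbf h(a_su_A\mathbb Z^d),\qquad a_s=\operatorname{diag}(2^sI_m,I_n),\qquad a_su_X=u_{2^sX}a_s .$$
A template now satisfies $0\le f_i'\le1$ and $F_d(s)=ms$. While $q$ is a vertex, $F_q$ is convex with integer slope $x_q$. Derivatives are taken from the right.

A *cell* is an element of $\{1,\dots,m\}\times\{1,\dots,n\}$. Let $R(x,y)$ be the set of cells $(i,j)$ with $i>x$ and $j\le y$. A *diagram* is a union of such rectangles. Counting cells with fixed $j$ gives
$$\delta(\mathbf f,s)=mn-\#\Omega(\mathbf f,s),\qquad\Omega(\mathbf f,s)=\bigcup_{q\text{ a vertex}}R(x_q,y_q).\tag{4.1}$$

**Theorem 4.1 (Lower bound).** *Let $\mathbf f$ be a template and let $C:[0,\infty)\to[K,\infty)$ be nondecreasing. There is a probability measure $\mu$ on $\{|A|\le2\}$ such that:*

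*(a) for $A\in\operatorname{supp}\mu$ and all $s$, $\|\mathbf h_A(s)-\mathbf f(s)\|\le C(s)$;*

*(b) for $A\in\operatorname{supp}\mu$, $\|\mathbf h_A(s)-\mathbf f(s)\|\le K$ whenever all gaps of $\mathbf f(s)$ exceed $K$;*

*(c) for all $A$ and $T\ge0$,*
$$\log\mu(B(A,2^{-T}))\le K-\int_0^T\big(\delta(\mathbf f,s)-K2^{-2C(s)}\big)\,ds.$$

**Theorem 4.2 (Upper bound).** *(i) For each constant $C\ge K$ there is a finite measure $\nu$ such that every $A\in[0,1)^{mn}$ has a template $\mathbf f$ with $\|\mathbf h_A-\mathbf f\|\le C$ and*
$$\log\nu(B(A,2^{-T}))\ge-K_C-\int_0^T\big(\delta(\mathbf f,s)+K2^{-C/(d-1)}\big)\,ds\quad\text{for all }T\ge0.$$

*(ii) Let $\psi\ge1$ be nondecreasing with $\int_0^\infty2^{-\psi}<\infty$. There is a finite measure $\nu$ such that every $A\in[0,1)^{mn}$ has a template $\mathbf f$ with $\|\mathbf h_A-\mathbf f\|\le K\psi$ and*
$$\log\nu(B(A,2^{-T}))\ge-K_\psi-\int_0^T\delta(\mathbf f,s)\,ds\quad\text{for all }T\ge0.$$

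The game in [2] loses a bounded factor on every turn. Our proofs lose such a factor essentially only when the combinatorics of the template changes, and a perturbation of the template pays for each change.

Three ingredients come from [2, §§32–33]: perturbing by a multiple of $q(d-q)$ and taking a convex hull, putting corners in general position, and counting near Schubert varieties. The filtrations we use go back to Stuhler [13] and Grayson [3], and were applied to templates by Solan [12].

## 5. Directions to further research

For the max norm and $m,n\ge2$, we do not determine the optimal exponent in Theorem 3.1(ii). Our results place it between $1/(d-1)$ and $1/\max(m,n)$. It would also be interesting to find the optimal errors in the weighted setting of [12].

# Part 2. Proof of main theorems using the local variational principle

## 6. Proof of Theorems 3.1 and 3.3

We use the density theorem of Rogers, Taylor and Tricot [8, 14]. Let $\mu$ be a finite measure and $E$ a Borel set.

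- If $\limsup_{r\to0}\mu(B(A,r))/\phi(r)$ is bounded on $E$ and $\mu(E)>0$, then $\mathcal H^\phi(E)>0$.
- The set where this upper limit is infinite is $\mathcal H^\phi$-null.

Both statements hold for $\mathcal P^\phi$ with $\liminf$.

Since $\mathbf h_A$ depends only on $A$ modulo integer matrices, it suffices to prove upper bounds in $[0,1)^{mn}$. Theorem 3.1 follows by applying the density theorem, with power gauges, to the measures of Theorems 4.1 and 4.2(i).

Assume (3.1). If $\mathbf f\in\mathcal S$ satisfies (3.2), apply Theorem 4.1 with a large multiple of $\psi$ as tolerance. Then $\operatorname{supp}\mu\subset\mathcal D(\mathcal S)$ and the error in (c) is bounded, so $\mathcal H^\phi(\mathcal D(\mathcal S))>0$.

If no template in $\mathcal S$ satisfies (3.2), apply Theorem 4.2(ii) to a large multiple of $\psi$. The template attached to any $A\in\mathcal D(\mathcal S)\cap[0,1)^{mn}$ belongs to $\mathcal S$, so $\nu$ has infinite upper density at $A$. Hence $\mathcal H^\phi(\mathcal D(\mathcal S))=0$. The packing case is identical.

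Now suppose (3.1) fails. Let $\mathcal S=\{\mathbf g:\sup\|\mathbf g\|/\psi<\infty\}$ and $\phi(r)=r^{mn}$. The zero template satisfies (3.2), so it suffices to show that $\mathcal D(\mathcal S)$ is Lebesgue null.

Fix $\kappa\in\mathbb N$ and put $\rho(Q)=\kappa\psi(2n\ln Q)$. Then $\sum Q^{-1}e^{-d\rho(Q)}=\infty$. By the Khintchine–Groshev theorem, for almost every $A$ the inequality
$$|A\mathbf q+\mathbf p|\le Q^{-n/m}e^{-d\rho(Q)/m},\qquad Q=|\mathbf q|,$$
has infinitely many integer solutions. By the convergence case of that theorem, all but finitely many have $\rho(Q)\le\ln Q$. At time $t=n(\ln Q+\rho(Q))\le 2n\ln Q$, such a solution gives $h_{A,1}(t)\le-\kappa\psi(t)+K$. Since $\kappa$ is arbitrary, $\mathbf h_A\notin\mathcal S$ for almost every $A$. ∎

## 7. Proof of Corollary 3.4

Put $z(T)=\int_0^T(\delta_{m,n}-\delta(\mathbf f,t))\,dt$. The logarithm of the expression in (3.2) is $(\chi T)^\beta-\chi z(T)$. Let $P=\max(m^2n|f_1|,mn^2|f_d|)/d$ and $E=\{t:P'(t)<z'(t)\}$. We quote three facts.

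- Where $\mathbf f\ne\mathbf 0$, we have $P'\le z'-\mathbf 1_E/\max(m,n)$ almost everywhere [2, Lemma 8.1].
- If $0<p_0\le P\le p_1$ on an interval $I$ of length $|I|\ge Kp_1$, then $|E\cap I|\gtrsim p_0|I|/p_1$ [2, Lemma 10.2].
- If $\epsilon_k,\epsilon_{k+1}\le c(t_{k+1}-t_k)$, the standard template through the points $(t_k,-\epsilon_k)$ has $f_1\le-\min(\epsilon_k,\epsilon_{k+1})$ on $[t_k,t_{k+1}]$, and $z(t_{k+1})-z(t_k)=O(\epsilon_k+\epsilon_{k+1})$ [2, §9].

Suppose $\liminf-f_1(t)/t^\alpha>0$. The first fact gives $z(T)\gtrsim_{\mathbf f}T^\alpha$ for large $T$, so the packing criterion forces $\beta\ge\alpha$. If (3.2) holds, it also shows that $P(T)$ and $|E\cap[0,T]|$ are $O_{\mathbf f}(T^\beta)$. The second fact on $[T/2,T]$ then gives $\alpha+1-\beta\le\beta$.

For the converses, use the third fact with $t_0=\epsilon_0=0$, $t_1=1$ and $\theta$ small. The choice $t_{k+1}=2t_k$, $\epsilon_k=\theta t_k^\alpha$ gives $z(t_k)=O_\alpha(\theta t_k^\alpha)$. The choice $t_{k+1}=t_k+\theta t_k^{(1+\alpha)/2}$, $\epsilon_k=\theta^2t_k^\alpha$ gives $z(T)=O(\theta T^{(1+\alpha)/2})$ for all $T\ge1$. Apply Theorem 3.3. ∎

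## 8. Proof of Theorem 3.2

### 8.1. Part (i)

Let $f_i=0$ for $i<n$, let $f_n=f_{n+1}=s/2$, and let $f_i=s$ for $i>n+1$. This is a template with $\delta(\mathbf f,s)=1$ for $s>0$.

Suppose $\max_i|h_{A,i}-f_i|\le C$. For large $s$ the gaps of $\mathbf h_A$ at $n\pm1$ are large. So the rational subspaces $V\subset V'$ spanned by integer vectors realizing the first $n-1$ and the first $n+1$ minima are eventually constant. Their covolumes grow at rates $0$ and $1$. By (9.1) below, $V\subset W\subset V'$, where $W=\{(\mathbf p,\mathbf q):A\mathbf q+\mathbf p=\mathbf 0\}$. There are countably many pairs $(V,V')$. For each pair, $A$ is a smooth function of the line $W/V\subset V'/V$.

At time $s$ the quotient norm on $V'/V$ is $(4^sL_1^2+L_2^2)^{1/2}$, where $L_1,L_2$ are fixed independent linear forms and $\ker L_1=W/V$. For large $s$ the two minima of the quotient lattice lie in $[\lambda_n/2,\lambda_{n+1}]$, so their ratio is at most $2^{2C+1}$. In integer coordinates, $L_1$ is therefore proportional to $q\xi-p$ with $\xi$ irrational.

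At a convergent $p/q$ of $\xi$, choose $s$ with $2^s|L_1|=|L_2|$. The ratio of the minima is then at least $(1+o(1))/(2q|q\xi-p|)$. Hence the partial quotients of $\xi$ are eventually at most $M=\lceil5\cdot2^{2C}\rceil$.

The numbers with all partial quotients at most $M$ form a self-conformal set. Its packing dimension equals its Hausdorff dimension, which is $1-(6/\pi^2+o(1))/M$ by [4]. Countable stability gives (i). ∎

### 8.2. Part (ii)

As in [1, 15], the excess dimension comes from freedom in the timing of excursions. Put $N=2^{C/(d-1)+K_*}$, where the constant $K_*$ is chosen last.

**A family of templates.** For $0\le s\le dN$, let $\mathbf f^0(s)$ be the increasing rearrangement of
$$iN+s\quad(1\le i\le m),\qquad (m+j)N\quad(1\le j\le n).$$
Extend it continuously by $f^0_i(s+dN)=f_i^0(s)+mN$. Label a linear piece of $F^0_q$ of slope $x$ by $(x,q-x)$. At a generic time the labels form a monotone lattice path from $(0,0)$ to $(m,n)$.

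For a cell $z=(x,y)$ put
$$z^+=(x,y-1),\quad z^-=(x-1,y),\quad z^0=(x-1,y-1),\quad z^1=(x,y).$$
In each period the path moves from $z^+$ to $z^-$ at time $(m+y-x)N$, when two coordinates meet. We call this a *collision*. At time $dN$ it moves back across every cell, and we call these moves *transfers*. Each of the $2mn$ moves starts a new line, some of the lines being used for only an instant.

Fix a small constant $\theta>0$. Raise each line with label $(x,y)$, $x+y=q$, by
$$w=\theta N\big(xy+q(d-q)\big)+\omega,\qquad|\omega|\le\theta N/10.$$
Here $\omega$ is chosen separately for each line, and is $0$ for the initial lines.

The transfer at $z$ now occurs within $\theta N/5$ of time $dN+\theta N(x-y)$. So the path remains monotone throughout the transfers. At a collision, let $F_q$ be the minimum of its two lines and $\frac12(F_{q-1}+F_{q+1})$. Then $f_q=f_{q+1}$ on an interval of length $2\Delta_zw$, where
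$$\Delta_zw=w(z^+)+w(z^-)-w(z^0)-w(z^1)\in[\theta N/2,\,2\theta N].$$

The resulting map satisfies the template axioms apart from the initial condition. Extend it to $s<0$ by the polygon of the points $(q,F_q(0)+\max(0,q-n)s)$. This has a single block for $s\le-KN$. Translating time and subtracting a constant, we obtain a template $\mathbf f_\omega$.

Suppose that all blocks of a template are singletons or pairs of slope $\frac12$. Then (4.1) gives
$$\delta=\sum_qF_q'+\tfrac12\#\{\text{pairs}\}-\text{const}.\tag{8.1}$$
Also, any function $e$ on labels satisfies
$$\sum_z\Delta_ze=e(m,0)+e(0,n)-e(0,0)-e(m,n).\tag{8.2}$$

Choose the $\omega$'s independently and uniformly among the multiples of a large constant in $[-\theta N/10,\theta N/10]$. By (8.1) and the law of large numbers, there is a number $\delta_*$ such that almost surely $\underline\delta(\mathbf f_\omega)=\overline\delta(\mathbf f_\omega)=\delta_*$.

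**The dimension.** Let $\mu_\omega$ be given by Theorem 4.1 with tolerance $\log N$. Each line is in use at some time, independent of $\omega$, at which all gaps and the distances to the ends of the line are $\gtrsim N$. By Theorem 4.1(b), knowing $\mathbf h_A$ at that time up to $O(1)$ determines the $\omega$ of that line. A ball of radius $2^{-T}$ determines $\mathbf h_A$ on $[0,T]$ up to $O(1)$. It therefore determines the first $2mnT/(dN)-K$ parameters, each of which has $\gtrsim N$ possible values.

Average $\mu_\omega$ over the finitely many $\omega$ that vanish after the $j$th period, and let $\mu$ be a weak limit point as $j\to\infty$. By compactness, each $A\in\operatorname{supp}\mu$ satisfies Theorem 4.1(a),(b) for a unique sequence $\omega(A)$, which has the product law. Theorem 4.1(c) gives the following bound for open balls, and it passes to the limit:
$$\log\mu(B(A,2^{-T}))\le K_N-\int_0^T\delta(\mathbf f_{\omega(A)},s)\,ds-\frac{2mnT}{dN}(\log N-K).$$
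Let $\mathcal S$ consist of the $\mathbf h_A$ with $A\in\operatorname{supp}\mu$ and $\underline\delta(\mathbf f_{\omega(A)})=\overline\delta(\mathbf f_{\omega(A)})=\delta_*$. Then
$$\dim_H\mathcal D(\mathcal S)\ge\delta_*+\frac{2mn}{dN}(\log N-K).\tag{8.3}$$

**Nearby templates.** Let $\mathbf g$ be a template within distance $C$ of $\mathbf h_A\in\mathcal S$, and let $\mathbf f=\mathbf f_{\omega(A)}$. Then $\|\mathbf g-\mathbf f\|\le d\log N$.

Consider a line of $F_q$. At distance at least $K\log N$ from its ends, $q$ is a vertex of $\mathbf g$, so $G_q-F_q$ is convex with integer slopes. This difference is $O(\log N)$, so after enlarging $K$ it is equal there to a constant $e$.

Enlarge each collision interval of $\mathbf f$ by $K\log N$ on both sides, and call the result a *window*. After the initial segment, $\mathbf g$ can have zero gap at $q$ only in a window with index $q$. In such a window $q\pm1$ are vertices, and $g_q+g_{q+1}$ has slope $1$. So (8.1) applies to $\mathbf g$.

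Gaps are $1$-Lipschitz. Hence the time in a window during which the gap vanishes is at most the length of the window minus the gaps at its two ends. Equality holds for $\mathbf f$. So at the cell $z$, this time for $\mathbf g$ exceeds that for $\mathbf f$ by at most $2\Delta_ze$.

By (8.2), Theorem 4.1(b) and the definition of the norm, in each period
$$\sum_z\Delta_ze=e(m,0)+e(0,n)\le\frac{2mn}{d-1}C+K.$$
Thus (8.1) gives $\overline\delta(\mathbf g)\le\delta_*+\frac{2mn}{dN}\big(\frac C{d-1}+K\big)$. For large $K_*$, (8.3) exceeds this by at least $1/N$, which proves (ii).

In the max norm the last display holds with $2\min(m,n)C+K$ on the right, and we take $N=2^{C/\max(m,n)+K_*}$. ∎

# Part 3. Proof of the local variational principle

## 9. Preliminaries

Write $\mathbb R^d=E_+\oplus E_-=\mathbb R^m\oplus\mathbb R^n$, and let $\pi$ be the projection to $E_+$. If $\sigma_i$ are the singular values of $\pi$ on a subspace $U$, then $a_s$ multiplies volume on $U$ by $\prod_i(1-\sigma_i^2+4^s\sigma_i^2)^{1/2}$. For $s\ge0$ the logarithm of this factor is
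$$\sum_i\max(0,s+\log\sigma_i)+O(1).\tag{9.1}$$

All lattices have rank at most $d$, and quotients carry the quotient norm. For $\Gamma$ of rank $k$, define its *level* $\operatorname{lev}\Gamma=\frac1k\log\operatorname{covol}\Gamma$ and its *eccentricity* $\operatorname{ecc}\Gamma=\max_i|h_i(\Gamma)-\operatorname{lev}\Gamma|$.

**Lemma 9.1.** *Let $\Lambda$ be filtered by primitive sublattices, with successive quotients $\Gamma_1,\dots,\Gamma_l$. Put $\mathbf v=(\mathbf h(\Gamma_1),\dots,\mathbf h(\Gamma_l))$. For every nondecreasing vector $\mathbf g$, in any fixed permutation-invariant norm,*
$$\|\mathbf h(\Lambda)-\mathbf g\|\le\|\mathbf v-\mathbf g\|+O(1).$$

*Proof.* The logarithmic Gram–Schmidt lengths of an LLL-reduced basis equal the logarithmic minima up to $O(1)$ [6, §1]. Lift reduced bases of the $\Gamma_j$ to a basis of $\Lambda$. Its vector of logarithmic Gram–Schmidt lengths is $\mathbf w=\mathbf v+O(1)$.

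Run the LLL algorithm. Only swaps alter $\mathbf w$. A swap replaces $(w_i,w_{i+1})$ by $(w_i-\theta,w_{i+1}+\theta)$ with $0\le\theta\le w_i-w_{i+1}$. Since $g_i\le g_{i+1}$, the new $\mathbf w-\mathbf g$ is a convex combination of the old one and a permutation of it. So its norm never increases. ∎

**Lemma 9.2.** *If $\operatorname{ecc}\Gamma\le H$, every flag in the span of $\Gamma$ is $\varepsilon$-close to a $\Gamma$-rational flag whose successive quotients have all logarithmic minima within $K_{H,\varepsilon}$ of $\operatorname{lev}\Gamma$.*

*Proof.* Up to scaling, $\Gamma$ is the image of $\mathbb Z^k$ under an element of a compact subset of $\mathrm{GL}_k(\mathbb R)$ depending on $H$. Rational flags are dense in the compact flag manifold, so a fixed finite set of them suffices. ∎

**Lemma 9.3.** *Let $m',n'\ge1$ and $k=m'+n'$. Let $\Gamma\subset\mathbb R^{m'}\oplus\mathbb R^{n'}$ be a lattice with $\operatorname{ecc}\Gamma\le H$, and define $a_s,u_Y$ for this splitting. For $s,R\ge0$,*
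$$\operatorname{Leb}\{|Y|\le1:\operatorname{ecc}(a_su_Y\Gamma)>R\}\le K_H2^{-kR}.$$
*If $s$ is large in terms of $H$ and $R$, the constant can be taken independent of $H$.*

*Proof.* Assume $\operatorname{covol}\Gamma=1$, and put $r=2^{-R-sn'/k}$ and $Q=2^{-R+sm'/k}$. Suppose $h_1<\operatorname{lev}-R$ for $a_su_Y\Gamma$. Then some nonzero $\mathbf v=(\mathbf p,\mathbf q)\in\Gamma$ has $|\mathbf p+Y\mathbf q|\le r$ and $|\mathbf q|\le Q$, and hence $|\mathbf v|\le3Q$.

For fixed $\mathbf v$, the set of such $Y$ has measure $\lesssim(r/|\mathbf v|)^{m'}$. Indeed, this is trivial if $r\ge|\mathbf v|/2$, and otherwise $|\mathbf q|\ge|\mathbf v|/4$. A ball of radius $x\ge2^H$ contains $O(x^k)$ lattice points, so
$$\sum_{0<|\mathbf v|\le3Q}|\mathbf v|^{-m'}\le KQ^{n'}+K_H.$$
The sum is empty if $3Q<2^{-H}$. Since $r^{m'}Q^{n'}=2^{-kR}$, both assertions hold for the first minimum.

For the last minimum, use Mahler's inequality $\lambda_k(\Lambda)\lambda_1(\Lambda^*)\lesssim1$. Apply the same count to $\Gamma^*$, with $m',n'$ interchanged and $-Y^{\mathsf T}$ in place of $Y$. ∎

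## 10. Proof of Theorem 4.1 (lower bound)

A block is *mixed* if its slope lies in $(0,1)$. On an interval of linearity, an index $q$ is *active* unless $p<q<r$ for a mixed block $(p,r]$. At active indices the partial sums have integer slopes. We will attach a rational subspace to every active index.

### 10.1. Reduction

**Lemma 10.1.** *Let $L\ge1$. For every template $\mathbf f$ there is a template $\mathbf g$ with $\|\mathbf g-\mathbf f\|\le K_L$ and with a single block near time $0$, whose set $\Sigma$ of corners has the following properties.*

*(a) The points of $\Sigma\cup\{0\}$ are at least $L$ apart.*

*(b) Let $J^-,J^+$ be the active sets before and after $s\in\Sigma$. For $q\in J^-\cap J^+$, the slope of $G_q$ does not decrease at $s$. Each $q\in J^+\setminus J^-$ lies inside a block $(p,r]$ that is mixed before $s$ and has $p,r\in J^+$.*

*(c) For all $T$, $\displaystyle\int_0^T\big(\delta(\mathbf g,s)-\delta(\mathbf f,s)\big)ds\ge L\,\#(\Sigma\cap[0,T])$.*

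*Proof.* Let $\eta$ be a large multiple of $L$. Fix numbers $1,\theta_1,\dots,\theta_{d-1}$ that are linearly independent over $\mathbb Q$, and put $\theta_0=\theta_d=0$.

Let $I$ be a maximal interval on which an index $0<q<d$ is a vertex of $\mathbf f$. Extend $F_q|_I$ linearly beyond $I$ to a convex function. Let $\hat F_q$ have, on each $(j\eta,(j+1)\eta)$, the right derivative of this extension at $(j+1)\eta$. The slopes increase by at most $m$ in total. So we can choose the additive constant such that
$$\hat F_q(\eta\mathbb Z)\subset\eta(\mathbb Z+\theta_q),\qquad|\hat F_q-F_q-5d\eta\,q(d-q)|\le d\eta\ \text{ on }I.$$
Put $\hat F_0=0$ and $\hat F_d(s)=ms$. Let $q\mapsto G_q(s)$ be the polygon of the points $(q,\hat F_q(s))$, where $q$ runs over the vertices of $\mathbf f(s)$. Then $F_q\le G_q\le F_q+K\eta$.

*Small gaps disappear.* Suppose the gap of $\mathbf f(s)$ at a vertex $q$ is at most $5d\eta$. Let $p<q<r$ be the nearest indices whose gaps exceed $5d\eta$. Between them, $j\mapsto F_j+5d\eta\,j(d-j)$ has second differences at most $-5d\eta$. So the $q$th point lies above the chord from $p$ to $r$ by at least $\frac52d\eta-2d\eta>0$.

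It follows that $\mathbf g$ is continuous and piecewise linear, with a single block on $[0,5d\eta]$. Moreover, a vertex of $\mathbf g(s)$ is a vertex of $\mathbf f$ throughout $[s,s+2\eta]$. So the slopes at the vertices of $\mathbf g$ are those of $\mathbf f$ at one common later time. Thus $\mathbf g$ is a template, and $G_q'\ge F_q'$ at its vertices. In particular $\Omega(\mathbf g,s)\subset\Omega(\mathbf f,s)$.

*Proof of (a) and (b).* Suppose the points with indices $p<q<r$ are collinear at time $\eta(j+u)$, where $j\in\mathbb Z$ and $0\le u<1$. Then
$$zu+(r-q)\theta_p+(q-p)\theta_r-(r-p)\theta_q\in\mathbb Z,$$
where $z=(r-q)\hat F_p'+(q-p)\hat F_r'-(r-p)\hat F_q'$ is an integer with $|z|\le d^2$. Hence $z\neq0$, and $u$ belongs to a fixed finite set of irrational numbers.

Two different triples cannot be collinear at the same time. Indeed, by independence their coefficient vectors would be proportional in the coordinates $1,\dots,d-1$. Both vectors annihilate affine functions of the index, so they would be proportional in all coordinates and have the same support.

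Every corner is a multiple of $\eta$ or a time of collinearity, which gives (a).

If the vertex set is constant near a corner, then every $G_q$ is convex there and (b) holds. Otherwise a single vertex $q$ appears or disappears between two vertices $p,r$, and nothing changes outside $(p,r)$. Since $z\ne0$, the blocks $(p,q]$ and $(q,r]$ have different slopes in $[0,1]$. So $(p,r]$ is mixed on the side where $q$ is absent, and (b) holds again.

*Proof of (c).* Let $M$ be the number of pairs $(q,I)$ for which the gap reaches $5d\eta$ by time $T$. Only these pairs affect $\mathbf g$ near $[0,T]$. Each contributes $O(1)$ endpoints and changes of slope. The polygon of at most $d+1$ points moving linearly has $O(1)$ corners in time. Hence $\#(\Sigma\cap[0,T])\le KM$.

For each such pair the gap starts from $0$. Before it first reaches $5d\eta$, it has positive derivative on a set of measure at least $5d\eta$. At those times $f_{q+1}'>0$ and $f_q'<1$. So the cell $(x_q+1,y_q)$ belongs to the rectangle of $q$ and to that of no other vertex of $\mathbf f$. Since $q$ is not a vertex of $\mathbf g$, we get $\delta(\mathbf g,s)\ge\delta(\mathbf f,s)+1$. The integral in (c) is therefore at least $5\eta M$. ∎

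### 10.2. Mini-strategy

Let $\{0,d\}\subset J\subset\{0,\dots,d\}$. A *type* on $J$ is an integer function $x$ with $x(0)=0$ and $x(d)=m$, such that $x$ and $y(q)=q-x(q)$ are nondecreasing. Its *standard flag* is $Z_q=\mathbb R^{x(q)}\oplus\mathbb R^{y(q)}$. The images of $Z$ under $O(m)\times O(n)$, or equivalently under $\mathrm{GL}_m\times\mathrm{GL}_n$, are the *split flags* of type $x$.

The matrix $u_Y$ preserves $Z$ exactly when $Y$ vanishes on $\bigcup_qR(x(q),y(q))$. Let $\mathcal Y_\varepsilon$ be the set of such $Y$ with entries in $[-\varepsilon,\varepsilon]$.

**Lemma 10.2.** *There is $\varepsilon=\varepsilon(m,n)\in(0,1/d)$ with the following property. Let $x^0\le x$ be types on $J$, and let $U$ be a flag $\varepsilon$-close to a split flag of type $x^0$. Let $Z$ and $\mathcal Y_\varepsilon$ be defined by $x$. Then there are a matrix $\Theta$ with $\Theta Z=U$ and $|\Theta^{\pm1}|\le K$, and a $K$-bi-Lipschitz embedding $X:\mathcal Y_\varepsilon\to\{|X|\le1\}$, such that $P_Y=u_{X(Y)}\Theta u_{-Y}$ preserves $E_-$.*

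*Proof.* Using $O(m)\times O(n)$, assume that the split flag is the standard flag $Z^0$ of type $x^0$. The closure of the Schubert cell $\{W:\dim W\cap Z^0_q=y(q)\text{ for all }q\}$ is given by the inequalities $\dim W\cap Z^0_q\ge y(q)$, so it contains $E_-$. Thus the cell contains some $u_{-X_0}E_-$ with $|X_0|<1/2$.

Choosing an adapted basis gives $\Theta_0$ with $\Theta_0Z=Z^0$ and $\Theta_0E_-=u_{-X_0}E_-$. Only finitely many $\Theta_0$ are needed. Write $U=oZ^0$, with $o$ orthogonal and $O(\varepsilon)$-close to the identity. Put $\Theta=o\Theta_0$, and define $X(Y)$ by $u_{-X(Y)}E_-=\Theta u_{-Y}E_-$. This is a change of charts on the Grassmannian, and has the required properties for small $\varepsilon$. ∎

The matrix $P_Y$ is block lower triangular. So $a_sP_Ya_{-s}$ and its inverse are bounded for $s\ge0$, and it is within $O(2^{-s})$ of a block diagonal matrix. We have
$$a_su_{X(Y)}=(a_sP_Ya_{-s})\,a_su_Y\Theta^{-1}.\tag{10.1}$$

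### 10.3. Construction of the measure

Let $\mathbf g$ be given by Lemma 10.1. The constant $L=L(m,n)$ is chosen last, and the constants in the construction do not depend on it. It suffices to prove Theorem 4.1 with $C+K$ in place of $C$ in (a). We may assume $2^{-2C}\le1/L$.

If $\int2^{-2C}>2$ over a maximal interval of linearity of $\mathbf g$, cut that interval into pieces on which the integral lies in $[1,2]$. Together with $\Sigma$, this gives times $0=s_0<s_1<\cdots$ with $\tau_i=s_{i+1}-s_i\ge L$. If the sequence is finite, the last $\tau_i$ is $\infty$. By Lemma 10.1(c),
$$Li\le\int_0^T\big(\delta(\mathbf g,s)-\delta(\mathbf f,s)+L2^{-2C(s)}\big)ds\quad\text{whenever }s_i\le T.\tag{10.2}$$

Let $J_i$ be the active set on $(s_i,s_{i+1})$, with the type $x_i(q)=G_q'$. Put $J_{-1}=J_0=\{0,d\}$. The rectangle of an active index that is not a vertex is contained in that of a neighbouring vertex. So for the type $x_i$, the dimension of $\mathcal Y_\varepsilon$ is the value $\delta_i$ of $\delta(\mathbf g,\cdot)$ on this interval.

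We will choose random matrices $X_i$ with $|X_i|\le1$, and let $\mu$ be the law of $A=\sum_i2^{-s_i}X_i$. Put $M_0=I$, $M_{i+1}=a_{\tau_i}u_{X_i}M_i$ and $\Lambda_i=M_i\mathbb Z^d$. Then
$$a_su_A=u_{X'}\,a_{s-s_i}u_{X_i}M_i\quad\text{with }|X'|\le2,\qquad s_i\le s\le s_{i+1}.\tag{10.3}$$

At time $s_i$ we carry a rational flag $(V_q)_{q\in J_{i-1}}$. Its errors are
$$e_q(i)=\log\operatorname{covol}M_i(V_q\cap\mathbb Z^d)-G_q(s_i).$$
We maintain three conditions, which are trivial for $i=0$.

- **(H1)** $M_iV$ is $O(2^{-L})$-close to a split flag of type $x_{i-1}$.
- **(H2)** The successive quotients of $\Lambda_i$ along $M_iV$ have eccentricity at most $K_1$.
- **(H3)** $|e_q(i)|\le K_4\,q(d-q)$.

**Step 1: updating the flag.** Refine the split flag in (H1) to the index set $J_{i-1}\cup J_i$, taking the $E_-$ directions first within each block $(p,r]$. At a new index, the refined type is
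$$x^0(q)=\max\big(x_{i-1}(p),\ x_{i-1}(r)-(r-q)\big).$$
By Lemma 10.1(b), $x^0\le x_i$ on $J_i$.

Apply Lemma 9.2 in each block. For large $L$, we obtain a rational refinement of $V$ such that $M_iV$ is $\varepsilon$-close to the refined split flag. The new errors satisfy
$$\Big|e_q(i)-\frac{(r-q)e_p(i)+(q-p)e_r(i)}{r-p}\Big|\le K_2,\tag{10.4}$$
where $K_2$ depends only on $K_1$ and $\varepsilon$.

By (H3), the logarithmic minima of the refined quotients equal the corresponding coordinates of $\mathbf g(s_i)$ up to a constant. Now discard $V_q$ for $q\notin J_i$. The vector $\mathbf g(s_i)$ is constant between consecutive elements of $J_i$. So by Lemma 9.1, the remaining successive quotients have eccentricity bounded in terms of $K_1$ and $K_4$.

**Step 2: choosing $X_i$.** Apply Lemma 10.2 to $U=M_iV$. For each mixed block $b=(p,r]$, let $\Gamma_b\subset Z_r/Z_p$ be the corresponding subquotient of $\Theta^{-1}\Lambda_i$. Then $\operatorname{ecc}\Gamma_b\le H=H(K_1,K_4)$.

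On $Z_r/Z_p$ the matrix $a_su_Y$ acts as $a_su_{Y_b}$. Here $Y_b$ is the submatrix of $Y$ with rows $(x_i(p),x_i(r)]$ and columns $(y_i(p),y_i(r)]$. Put
$$D_b(s)=\tfrac{r-p}2\operatorname{ecc}(a_su_{Y_b}\Gamma_b),\qquad D(s)=\max\Big(\max_bD_b(s),\ \tfrac34\sum_bD_b(s)\Big),$$
with $D=0$ if there are no mixed blocks.

Let $Y$ be uniform in $\mathcal Y_\varepsilon$. The $Y_b$ are independent, and Lemma 9.3 gives $\mathbb P(D_b(s)>u)\le K_H2^{-2u}$. Thus $\mathbb E\,2^{\frac32\sum_bD_b(s)}\le K_H$, and so $\mathbb P(D(s)>u)\le K_H2^{-2u}$. Call $Y$ *good* if:

- $D(j)\le C(s_i+j)+K_5$ for all integers $0\le j<\tau_i$;
- $D(\tau_i)\le K_0$, when $\tau_i<\infty$.

Since $\sum_j2^{-2C(s_i+j)}\le3$, the first condition fails with probability at most $1/4$ for a suitable $K_5=K_5(H)$. By the last sentence of Lemma 9.3, the same is true of the second condition for some $K_0$ *independent of $H$*, once $L$ is large in terms of $H$.

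Choose a good $Y$ uniformly at random. If $\tau_i=\infty$, let $X_i=X(Y)$. Otherwise fix a maximal $10\cdot2^{-\tau_i}$-separated subset of $\{X(Y):Y\text{ good}\}$, and let $X_i$ be a point of it nearest to $X(Y)$. In both cases $X_i$ is the image of a good matrix. Conditionally on the earlier choices,
$$\mathbb P(X_i\in B(X,\rho))\lesssim\rho^{\delta_i}\quad\text{for all }X\text{ and all }\rho\ge2^{-\tau_i}.\tag{10.5}$$

By (10.1), conditions (H1) and (H2) hold at time $s_{i+1}$, with $K_1$ determined by $K_0$. It remains to check (H3).

### 10.4. Uniform error bounds

**Claim.** *As long as $V_q$ is retained, $e_q$ changes by at most a constant $K_3=K_3(m,n)$.*

*Proof.* By Lemma 10.1(b), the lifetime of $V_q$ consists of at most $m+1$ stretches $[s_j,s_l]$ on which $x=G_q'$ is constant. On such a stretch,
$$M_l=a_{s_l-s_j}u_XM_j,\qquad|X-X_j|\le2^{1-L}.$$
Consider $U=u_XM_jV_q$. By (10.1) at step $l-1$, the space $a_{s_l-s_j}U=M_lV_q$ meets $E_-$ in dimension $q-x$. So $\pi|_U$ has rank $x$.

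On the other hand, $U$ is $O(2^{-L})$-close to $u_{X_j}M_jV_q=P_YZ_q$, on which $\pi$ has $x$ singular values $\gtrsim1$. For large $L$ the same holds on $U$. By (9.1), the logarithmic covolume increases by $x(s_l-s_j)+O(1)$ over the stretch. ∎

Put $K_4=K_2+K_3$. The linear interpolation of $j(d-j)$ between $p$ and $r$, evaluated at $q$, is $q(d-q)-(q-p)(r-q)$. So (10.4) and (H3) show that a new subspace has
$$|e_q|\le K_4\big(q(d-q)-1\big)+K_2=K_4\,q(d-q)-K_3 .$$
The claim now gives (H3) throughout its lifetime. The constants have been chosen in the order $\varepsilon,K_0,K_1,K_2,K_3,K_4,H,K_5,L$, so the induction is complete.

*Proof of Theorem 4.1(a),(b).* Let $s_i\le s<s_{i+1}$, $j=\lfloor s-s_i\rfloor$ and $X_i=X(Y)$. By (10.1) and (10.3),
$$\mathbf h_A(s)=\mathbf h(a_ju_Y\Theta^{-1}\Lambda_i)+O(1).$$
Filter this lattice by $Z$, and let $\mathbf v$ be as in Lemma 9.1. The logarithmic covolume in $Z_q$ grows exactly at the rate $x_i(q)$. So the quotient for $(p,r]$ has level $g_r(s)+O(1)$.

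Up to $O(1)$, the vector $\mathbf v-\mathbf g(s)$ therefore vanishes outside the mixed blocks. On a mixed block $b$, again up to $O(1)$, it has sum zero by Minkowski's second theorem, and the sum of any of its entries is at most $D_b(j)$ in absolute value.

Since $\frac{d-1}{k(d-k)}\le\frac34$ for $2\le k\le d-2$, we get $\|\mathbf v-\mathbf g(s)\|\le D(j)+K$. Lemma 9.1 then gives $\|\mathbf h_A(s)-\mathbf f(s)\|\le D(j)+K_L$, which proves (a). If all gaps of $\mathbf f(s)$ are large, then $\mathbf g$ has no mixed block and $D(j)=0$, which proves (b). Both conditions are closed in $A$, so they hold on $\operatorname{supp}\mu$.

*Proof of Theorem 4.1(c).* Let $s_i\le T<s_{i+1}$. Outcomes that first differ at a step $j<i$ are at least $6\cdot2^{-s_{j+1}}$ apart. So a ball of radius $2^{-T}$ determines $X_0,\dots,X_{i-1}$, and confines $X_i$ to a ball of radius $3\cdot2^{s_i-T}$. By (10.5),
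$$\log\mu(B(A,2^{-T}))\le K(i+1)-\int_0^T\delta(\mathbf g,s)\,ds,$$
with $K$ independent of $L$. Take $L\ge K$ and apply (10.2). ∎

## 11. Proof of Theorem 4.2 (upper bound)

### 11.1. Templates from submodular functions

Let $A\in[0,1)^{mn}$. For a rational subspace $V$ put
$$\ell_{A,s}(V)=\log\operatorname{covol}a_su_A(V\cap\mathbb Z^d).$$
Let $x_V(s)$ be the number of singular values of $\pi|_{u_AV}$ that are at least $2^{-s}$. It is nondecreasing in $s$. By (9.1) and the min–max principle,
$$\hat\ell_s(V):=\ell_{A,0}(V)+\int_0^sx_V=\ell_{A,s}(V)+O(1),\tag{11.1}$$
$$0\le x_W-x_V\le\dim W/V\quad\text{for }V\subset W.\tag{11.2}$$
By Minkowski's second theorem, $\min_{\dim V=q}\ell_{A,s}(V)=H_{A,q}(s)+O(1)$.

Let $\Phi$ be a function on rational subspaces with finite sublevel sets. Its polygon is that of the points $(\dim V,\Phi(V))$. Call $\Phi$ *$\gamma$-submodular* if
$$\Phi(V)+\Phi(W)\ge\Phi(V\cap W)+\Phi(V+W)+\gamma$$
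whenever neither of $V,W$ contains the other. The function $\ell_{A,s}$ is $0$-submodular [3, 13]. The function $q(d-q)$, where $q=\dim V$, is $2$-submodular.

For $V\subsetneq W$ write $\operatorname{sl}(W/V)=(\Phi(W)-\Phi(V))/\dim(W/V)$, and put
$$\operatorname{gap}_\Phi(V)=\inf_{W\supsetneq V}\operatorname{sl}(W/V)-\sup_{U\subsetneq V}\operatorname{sl}(V/U).$$

**Lemma 11.1.** *Let $\Phi$ be $\gamma$-submodular with $\gamma\ge0$.*

*(a) The subspaces lying less than $\gamma/2$ above the polygon form a chain.*

*(b) The subspaces with positive gap form a chain.*

*Proof.* Let $V,W$ be incomparable. In case (a), convexity of the polygon would force $V\cap W$ or $V+W$ to lie strictly below it. In case (b),
$$\operatorname{sl}(V/V\cap W)<\operatorname{sl}((V+W)/V)\le\operatorname{sl}(W/V\cap W),$$
and exchanging $V$ and $W$ gives a contradiction. ∎

**Lemma 11.2.** *Let $\sigma\ge0$ be nondecreasing and right-continuous, and let*
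$$\Phi_s(V)=\ell_{A,0}(V)+\int_0^sx_V(\sigma(u))\,du+\beta_{\lfloor s\rfloor}(V),$$
*where $0\le\beta_0\le\beta_1\le\cdots$ vanish at $0$ and $\mathbb R^d$. Suppose that $\Phi_0\ge0$, that each $\Phi_s$ is $1$-submodular, and that $\beta_k(V)=\beta_{k-1}(V)$ whenever $V$ lies on the polygon of $\Phi_{k-}$. Then the polygons of the $\Phi_s$ are the partial sums of a template. Each vertex $q$ is represented by a unique $V$, and $x_q=x_V(\sigma(s))$.*

*Proof.* On a bounded time interval only finitely many subspaces touch the polygon. The jumps change neither the polygon nor the subspaces on it. So the polygon is continuous and piecewise linear in $s$, and it vanishes at $s=0$.

By Lemma 11.1(a), the subspaces on the polygon form a chain. The subspace at a vertex is thus unique, and hence locally constant in $s$. This gives convexity and integrality of slopes. The bounds $0\le f_i'\le1$ follow from (11.2). ∎

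### 11.2. Coding by diagrams

Let $Q_k(A)$ be the dyadic cube of side $2^{-k}$ containing $A$, and let $A_Q$ be the centre of a cube $Q$. For $Q=Q_k(A)$ put $\ell_Q=\ell_{A_Q,k}$, so that $\ell_Q=\ell_{A,k}+O(1)$.

A pair $(x,y)$ is *extremal* for a diagram $\Omega$ if $R(x,y)$ is nonempty and maximal among the rectangles of this form contained in $\Omega$. Every expression of $\Omega$ as a union of such rectangles includes all the extremal ones.

Suppose a chain $\mathcal F(Q)$ of rational subspaces is assigned to each dyadic cube. Call a sequence of diagrams $\Omega_0,\dots,\Omega_{T-1}$ *admissible for $A$* if, for each $k$ and each extremal pair $(x,y)$ of $\Omega_k$, there is a subspace
$$V\in\mathcal F(Q_k(A))\cap\mathcal F(Q_{k+1}(A))\quad\text{with}\quad\dim V=x+y,\quad x_V(k)\le x.$$

**Lemma 11.3.** *Given such chains and numbers $\epsilon_k\in(0,\frac12]$, there is a finite measure $\nu$ with the following property. If $(\Omega_k)_{k<T}$ is admissible for $A$, and $k_1<\dots<k_N$ are the indices with $\Omega_k\neq\Omega_{k-1}$, then*
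$$\log\nu(B(A,K2^{-T}))\ge-\sum_{k<T}(mn-\#\Omega_k+2\epsilon_k)+\sum_{i=1}^N\log\epsilon_{k_i}-K_6(N+1).$$
*Here $K_6$ depends only on $m,n$.*

*Proof.* Fix a cube $Q$ of side $2^{-k}$ and a diagram $\Omega$, and put $\delta=mn-\#\Omega$. List the extremal pairs as $(x_j,y_j)_{j=1}^r$, with both coordinates increasing. Put $y_0=0$ and $(x_{r+1},y_{r+1})=(m,n)$.

We consider only pairs $(Q,\Omega)$ for which $\mathcal F(Q)$ has members $V_j$ of dimension $x_j+y_j$ for all $j\le r$. For $l\ge1$ let
$$E(Q,\Omega,l)=\{A\in Q:x_{V_j}(k+l-1)\le x_j\text{ for all }j\le r\}.$$
We first construct a measure $\nu_{Q,\Omega}$ of mass at most $2$ such that
$$\nu_{Q,\Omega}(B(A,K2^{-k-l}))\gtrsim2^{-\delta l}\quad\text{for all }l\text{ and all }A\in E(Q,\Omega,l).\tag{11.3}$$

Put $U_j=a_ku_{A_Q}V_j$ and $U_{r+1}=\mathbb R^d$. Let $\mathcal Z$ be the set of chains $W_1\subset\dots\subset W_{r+1}$ with $W_j\subset U_j$ and $\dim W_j=y_j$. It is a compact iterated Grassmann bundle, of dimension
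$$\sum_j(y_j-y_{j-1})x_j=\delta.$$
Up to the action of $O(d)$, only finitely many such manifolds occur.

Push the normalized volume of $\mathcal Z$ forward by $W_{r+1}=u_{-X}E_-\mapsto A_Q+2^{-k}X$, discarding the chains whose last member is not of this form. Add a unit mass at $A_Q$. This defines $\nu_{Q,\Omega}$, and the unit mass gives (11.3) for bounded $l$.

Now let $l$ be large and $A\in E(Q,\Omega,l)$. Put $X=2^k(A-A_Q)$ and $W=u_{-X}E_-$. The space $u_AV_j$ has a $y_j$-dimensional subspace on which $|\pi\mathbf v|\le2^{1-k-l}|\mathbf v|$. Applying $u_{-X}a_k$, we get a subspace of $U_j$ within angle $O(2^{-l})$ of $W$. Hence $W$ has a $y_j$-dimensional subspace $W_j'$ within angle $O(2^{-l})$ of $U_j$. Put $W_{r+1}'=W$.

Choose orthonormal vectors $\mathbf w_1,\dots,\mathbf w_n$ successively, with $\mathbf w_i\in W_j'$ for $y_{j-1}<i\le y_j$. This is possible because $\dim W_j'\ge i$. Project each $\mathbf w_i$ to the corresponding $U_j$. The spans of the first $y_j$ projected vectors form a point of $\mathcal Z$ whose last member is $O(2^{-l})$-close to $W$. This proves (11.3).

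By bounded overlap, (11.3) implies that $E(Q,\Omega,l)$ meets $O(2^{\delta l})$ cubes of side $2^{-k-l}$.

A *code* is a list $(k_i,Q^i,\Omega^i)_{i=0}^N$ with $0=k_0<\dots<k_N$, where $Q^i$ has side $2^{-k_i}$ and, for $i\ge1$, meets $E(Q^{i-1},\Omega^{i-1},k_i-k_{i-1})$. Give it the weight
$$\prod_{i=1}^N\Big(c\,2^{-(mn-\#\Omega^{i-1})(k_i-k_{i-1})}\ \epsilon_{k_i}\prod_{k_{i-1}<k<k_i}(1-\epsilon_k)\Big).$$
We have $\sum_{k'>k}\epsilon_{k'}\prod_{k<j<k'}(1-\epsilon_j)\le1$. So for small $c$, the one-step extensions of a code have at most half its weight in total. Therefore
$$\nu=\sum_{\text{codes}}\text{weight}\cdot\nu_{Q^N,\Omega^N}$$
is finite.

A chain has at most one member of each dimension. So while an admissible sequence is constant, the subspace attached to each extremal pair is constant too. Thus $(k_i,Q_{k_i}(A),\Omega_{k_i})_{i=0}^N$ is a code, and $A\in E(Q^N,\Omega^N,T-k_N)$. The contribution of this code, with (11.3) and $\log(1-\epsilon_k)\ge-2\epsilon_k$, gives the lemma. ∎

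Below we take $T$ to be an integer and ignore the factor $K$ in the radius. This affects only the additive constants in Theorem 4.2.

### 11.3. Constant tolerance

Put $\beta=(C-K)/(d-1)$ and $\Phi_s(V)=\hat\ell_s(V)+\beta q(d-q)$, where $q=\dim V$. For large $C$, Lemma 11.2 applies and gives a template $\mathbf f$.

*Distance.* Up to $O(1)$, $\mathbf f(s)$ is the slope vector $\mathbf f^\circ$ of the polygon of the points $(q,H_{A,q}(s)+\beta q(d-q))$. Put $w_i=\beta(d+1-2i)$. On each block of $\mathbf f^\circ$, the vector $\mathbf f^\circ-\mathbf h_A(s)$ is nonincreasing. Its partial sums there are at most those of $\mathbf w$, and the totals agree.

So on each block it is majorized by $\mathbf w$, and the whole vector is a convex combination of permutations of $\mathbf w$. Since $\|\mathbf w\|=(d-1)\beta$, we get $\|\mathbf f-\mathbf h_A\|\le C$.

*Admissibility.* Let $\mathcal F(Q)$ be the chain of subspaces with positive $\ell_Q$-gap. Put $D=\lfloor2\beta\rfloor-K$, with $K$ a large integer, and
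$$\Omega_k=\bigcup\{\Omega(\mathbf f,s):k\le s\le\min(k+D,T)\}.$$
An extremal pair $(x,y)$ of $\Omega_k$ comes from a subspace $V$ at a vertex, at some time $s\in[k,k+D]$. Then $x_V(k)\le x_V(s)=x$.

We have $\operatorname{gap}_{\Phi_s}(V)>0$. Removing the term $\beta q(d-q)$ increases $\operatorname{sl}(W/V)-\operatorname{sl}(V/U)$ by $\beta\dim(W/U)\ge2\beta$. So $\operatorname{gap}_{\hat\ell_s}(V)\ge2\beta$. By (11.2), this gap is $1$-Lipschitz in $s$, and so it is at least $2\beta-D$ at times $k$ and $k+1$. By (11.1), $V$ belongs to both chains. Hence $(\Omega_k)$ is admissible.

*Paying for the changes.* Suppose a cell belongs to $\Omega_k\setminus\Omega_{k-1}$. It then belongs to $\Omega(\mathbf f,s')$ for some $s'$ with $k-1+D<s'\le\min(k+D,T)$. Thus it belongs to $\Omega_{\lfloor s\rfloor}\setminus\Omega(\mathbf f,s)$ for all $s\in[k,k-1+D)$.

For a given cell these intervals are disjoint. Entries and exits of a cell alternate, so $N$ changes involve at least $(N-mn)/2$ entries. Since $\Omega(\mathbf f,s)\subset\Omega_{\lfloor s\rfloor}$, it follows that
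$$\sum_{k<T}(mn-\#\Omega_k)\le\int_0^T\delta(\mathbf f,s)\,ds-\frac{D-1}2(N-mn).$$
Apply Lemma 11.3 with $\epsilon_k=2^{K_6-(D-1)/2}\lesssim2^{-C/(d-1)}$. The terms involving $N$ cancel, and Theorem 4.2(i) follows. ∎

### 11.4. Growing tolerance

Now the perturbation must grow with time without moving the current polygon. For a complete rational flag $\mathcal F=(U_j)_{j=0}^d$ and $q=\dim V$, put
$$\alpha_{\mathcal F}(V)=\sum_{j=0}^d\dim\big((V+U_j)/U_j\big)-\frac{q(q+1)}2 .$$
The sum is $0$-submodular, and the last term makes $\alpha_{\mathcal F}$ $1$-submodular. If $\dim V\cap U_j$ jumps at $j_1<\dots<j_q$, then $\alpha_{\mathcal F}(V)=\sum_i(j_i-i)$. So $0\le\alpha_{\mathcal F}\le d^2$, and $\alpha_{\mathcal F}$ vanishes on the members of $\mathcal F$.

Let $b_0$ be a large integer constant. Put $b_k=b_{k-1}+1$ if $b_{k-1}\le3\psi(k)$ and the value $b_{k-1}$ has already been taken at least $10b_{k-1}$ times. Otherwise put $b_k=b_{k-1}$. Then
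$$b_k\lesssim\psi(k),\qquad\sum_k2^{-b_k/3}\le\sum_j10j\,2^{-j/3}+\sum_k2^{-\psi(k)}<\infty.$$
Write $b(s)=b_{\lfloor s\rfloor}$. If $|s-k|\le b_k+1$, then $|b(s)-b_k|\le1$.

Fix a large constant $K_7$. We define functions $\beta_Q$ and flags $\mathcal F(Q)$ recursively.

- For the unit cube, $\beta_Q=K_7b_0\,q(d-q)$.
- For $Q$ of side $2^{-k}$, $\mathcal F(Q)$ is a complete rational flag containing every subspace that lies at most $K_7b_k/3$ above the polygon of $\ell_Q+\beta_Q$.
- For a child $Q'$ of $Q$, $\beta_{Q'}=\beta_Q+K_7(b_{k+1}-b_k)\,\alpha_{\mathcal F(Q)}$.

By induction, $\beta_Q$ is $K_7b_k$-submodular and $0\le\beta_Q\le K_7d^2b_k$. So $\mathcal F(Q)$ exists, by Lemma 11.1(a).

Given $A$, define
$$\Phi_s(V)=\ell_{A,0}(V)+\int_0^sx_V(u+2b(u))\,du+\beta_{Q_{\lfloor s\rfloor}(A)}(V).$$
Since $x_V$ is nondecreasing with values in $[0,m]$, the first two terms differ from $\hat\ell_s(V)$ by at most $2mb(s)$. For $Q=Q_k(A)$ and $|s-k|\le b_k+1$, it follows that
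$$|\Phi_s-\ell_Q-\beta_Q|\le Kb_k+K_7d^2\le K_7b_k/6,$$
provided $K_7$ and $b_0$ are large. The same bound holds for $\Phi_{(k+1)-}$.

Hence $\Phi_s$ is $1$-submodular. Moreover, for these $s$, every subspace on the polygon of $\Phi_s$ or of $\Phi_{(k+1)-}$ belongs to $\mathcal F(Q)$. Since $\alpha_{\mathcal F(Q)}$ vanishes there, Lemma 11.2 gives a template $\mathbf f$. It satisfies $\|\mathbf f-\mathbf h_A\|\lesssim b\lesssim\psi$. Put
$$\Omega_k=\bigcup\{\Omega(\mathbf f,s):|s-k|\le b_k,\ 0\le s\le T\}.$$
A subspace $V$ at a vertex at such a time $s$ lies in $\mathcal F(Q_k(A))\cap\mathcal F(Q_{k+1}(A))$. Also $x_V(k)\le x_V(s+2b(s))$. So $(\Omega_k)$ is admissible.

Both $k-b_k$ and $k+b_k$ are nondecreasing. As in §11.3, a cell that enters at index $k$ belongs to $\Omega_{\lfloor s\rfloor}\setminus\Omega(\mathbf f,s)$ for $s\in[k,k+b_k-2)\subset[0,T]$. Similarly, a cell that leaves at index $k$ belongs to this difference for $s\in[k-b_k,k)\subset[0,T]$. For a given cell, each time lies in at most one interval of each kind. Therefore
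$$\sum_{k<T}(mn-\#\Omega_k)\le\int_0^T\delta(\mathbf f,s)\,ds-\frac13\sum_{i=1}^Nb_{k_i}.$$
Apply Lemma 11.3 with $\epsilon_k=2^{K_6-b_k/3}$. The terms attached to the changes cancel, and $\sum_k\epsilon_k<\infty$. This proves Theorem 4.2(ii). ∎

# References

[1] Y. Cheung and N. Chevallier, *Hausdorff dimension of singular vectors*, Duke Math. J. 165 (2016).

[2] T. Das, L. Fishman, D. Simmons and M. Urbański, *A variational principle in the parametric geometry of numbers*, Adv. Math. 437 (2024), 109435; arXiv:1901.06602.

[3] D. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. 59 (1984).

[4] D. Hensley, *Continued fraction Cantor sets, Hausdorff dimension, and functional analysis*, J. Number Theory 40 (1992).

[5] J. Kurzweil, *A contribution to the metric theory of diophantine approximations*, Czechoslovak Math. J. 1 (1951).

[6] A. K. Lenstra, H. W. Lenstra and L. Lovász, *Factoring polynomials with rational coefficients*, Math. Ann. 261 (1982).

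[7] S. Mirzadeh, *Exact dimensions for $k$-singularity and arbitrary windows of successive minima*, arXiv:2611.30847.

[8] C. A. Rogers and S. J. Taylor, *Functions continuous and singular with respect to a Hausdorff measure*, Mathematika 8 (1961).

[9] D. Roy, *On Schmidt and Summerer parametric geometry of numbers*, Ann. of Math. 182 (2015).

[10] W. M. Schmidt and L. Summerer, *Diophantine approximation and parametric geometry of numbers*, Monatsh. Math. 169 (2013).

[11] D. Simmons, *A Hausdorff measure version of the Jarník–Schmidt theorem in Diophantine approximation*, Math. Proc. Cambridge Philos. Soc. 164 (2018).

[12] O. N. Solan, *Parametric geometry of numbers for a general flow*, arXiv:2106.01707.

[13] U. Stuhler, *Eine Bemerkung zur Reduktionstheorie quadratischer Formen*, Arch. Math. 27 (1976).

[14] S. J. Taylor and C. Tricot, *Packing measure, and its evaluation for a Brownian path*, Trans. Amer. Math. Soc. 288 (1985).

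[15] B. Yang and T. Zhu, *Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors*, arXiv:2609.35009.
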